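\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\newtheorem*{thmnonumber}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exa}[lem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kw}{\mathcal{K}_\omega}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\title{Invariant Types and Universal Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
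\maketitle

\begin{abstract}
We replace stationary independence in M\"uller's universality theorem by a condition on one invariant type at a time. For linearly ordered Fra\"iss\'e structures the condition is exact: a Kat\v{e}tov functor exists if and only if every type over a nonempty finite set has an invariant extension. Every $\omega$-categorical Ramsey structure has such a functor. We also prove a conjecture of Kwiatkowska, Sullivan and Winkel on unique extensions of automorphisms, and settle the case of the oriented graph $P(3)$, which they left open.
\end{abstract}

\section{Introduction}

A Fra\"iss\'e structure $M$ contains every countable structure that is locally embeddable in it. Let $\Kw$ be the class of these structures. Jaligot \cite{Jal} asked whether $\Aut(M)$ is universal as well, meaning that it contains a copy of $\Aut(X)$ for each $X\in\Kw$. Most positive answers follow the method of Kat\v{e}tov \cite{Kat} and Uspenskij \cite{Usp} and produce an \emph{extensive} copy of $X$. By this we mean a copy $X\subseteq M$ together with an embedding of topological groups $\Aut(X)\to\Aut(M)$ that sends each automorphism to an extension of itself.

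M\"uller \cite{Mul} proved that extensive copies exist whenever $M$ has a stationary independence relation in the sense of Tent and Ziegler \cite{TZ}. Kubi\'s and Ma\v{s}ulovi\'c \cite{KM} isolated the mechanism behind such constructions, the Kat\v{e}tov functor. Some hypothesis is needed: Greb\'ik \cite{Gre} found a Fra\"iss\'e class without a Kat\v{e}tov functor, and Kubi\'s and Shelah \cite{KS} found relational structures with non-universal automorphism groups. Sullivan and Winkel \cite{SW} showed that universality does not imply the existence of extensive copies.

The closest work to ours is that of Kwiatkowska, Sullivan and Winkel \cite{KSW}. They study stationary \emph{weak} independence relations, which need not be symmetric. Such a relation does not by itself imply universality. They prove that it does yield a Kat\v{e}tov functor if $M$ is linearly ordered and has strong amalgamation.

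We show that no independence relation is required. It is enough to extend each type separately, with no compatibility between the choices made for different types (Theorem~\ref{main}).

\begin{thmnonumber}
Let $M$ be a Fra\"iss\'e structure in which every $1$-type over a nonempty finite tuple $a$ extends to an $a$-invariant type $p$ over $M$. Suppose that
\begin{itemize}
\item[(a)] $p$ can always be chosen to commute with its own conjugates, or
\item[(b)] $\Aut(M)$ preserves a linear order on $M$.
\end{itemize}
Then $M$ has a Kat\v{e}tov functor, every $X\in\Kw$ has an extensive copy, and $\Aut(M)$ is universal. Conversely, the existence of the invariant extensions is necessary for a Kat\v{e}tov functor.
\end{thmnonumber}

Case (a) contains M\"uller's theorem. Case (b) turns the theorem of \cite{KSW} into an equivalence, and applies to strictly more structures (Example~\ref{tree}). Both cases rest on a criterion for Kat\v{e}tov functors that is valid for all Fra\"iss\'e structures (Proposition~\ref{criterion}). The criterion also covers every $\omega$-categorical Ramsey structure (Corollary~\ref{ramsey}) and $P(3)$, the one homogeneous oriented graph left undecided in \cite{KSW} (Theorem~\ref{P3}). For linearly ordered $\omega$-categorical structures, universality alone needs no further hypothesis (Proposition~\ref{EM}). We do not characterize universality for arbitrary Fra\"iss\'e structures.

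If a free amalgamation structure is superposed, the conclusion becomes much stronger (Theorem~\ref{unique}).

\begin{thmnonumber}
Let $M_1$ be a relational structure with strong amalgamation satisfying the hypotheses above. Let $M_2$ be a transitive relational Fra\"iss\'e structure with free amalgamation that is not an indiscernible set, and let $M$ be their free superposition. For every infinite $X\in\Kw$ and every closed $G\leq\Aut(X)$, there is a copy of $X$ in $M$ on which exactly the elements of $G$ extend to automorphisms of $M$, each of them uniquely.
\end{thmnonumber}

For $G=\Aut(X)$ and $M_1$ a pure set, this is due to Henson \cite{Hen} for the random graph and to Bilge \cite{Bil} for finite languages. For $G=\Aut(X)$ and $M_1=(\Q,<)$, it was proved in \cite{KSW} for the ordered random graph and conjectured for all non-trivial $M_2$. We understand non-triviality as in Bilge's theorem.

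Several ingredients come from earlier work. Products of invariant types are standard; see \cite{Sim}. Shelah \cite{She} used definable types, together with symmetry or a linear order, to build canonical existentially closed extensions of locally finite groups. Adding several labelled realizations of a type is a key idea of \cite{KSW}.

\section{Preliminaries}

We refer to \cite{Hod} for Fra\"iss\'e theory. Languages are countable and may contain function symbols. Throughout, $M$ is a \emph{Fra\"iss\'e structure}: it is countable, and all isomorphisms between finitely generated substructures extend to automorphisms. A countable structure lies in $\Kw$ if its finitely generated substructures embed into $M$, or equivalently if it embeds into $M$ itself. Thus $\Kw$ is closed under countable directed unions. We write $\gen{A}$ for the substructure generated by $A$.

Automorphism groups carry the topology of pointwise convergence. An action on a countable set is continuous when all point stabilizers are open. We call $M$ \emph{ordered} if $\Aut(M)$ preserves a linear order on $M$.

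All types are quantifier-free. A \emph{type over} $X\in\Kw$ is one of the form $\tp(b/X)$, where $b$ lies in an extension of $X$ belonging to $\Kw$. Types over finite tuples of $M$ are therefore realized in $M$, and there are countably many of them. The usual back-and-forth argument, started from a single point, gives the following.

\begin{fact}\label{bf}
If a nonempty $Y\in\Kw$ realizes all $1$-types over its nonempty finite tuples, then $Y\cong M$.
\end{fact}

As in \cite{KSW}, we define Kat\v{e}tov functors on nonempty structures. Morphisms are embeddings.

\begin{defi}
A \emph{Kat\v{e}tov functor} for $M$ is a functor $K$ from the nonempty finitely generated members of $\Kw$ to $\Kw$, together with natural embeddings $\eta_A:A\to K(A)$, such that $K(A)$ realizes all $1$-types over $\eta_A(A)$.
\end{defi}

\section{Invariant Types}

Fix a nonempty finite tuple $a$ in $M$. For $X\in\Kw$, let $\Omega_a(X)$ be the set of tuples in $X$ with the same type as $a$. Thus $\Omega_a:=\Omega_a(M)$ is the orbit of $a$.

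\begin{defi}
A $1$-type $p$ over $M$ is \emph{$a$-invariant} if it is preserved by every automorphism that fixes $a$ pointwise. We say that $M$ has the \emph{invariant extension property} if, for every nonempty finite tuple $a$, every $1$-type over $a$ has an $a$-invariant extension to $M$.
\end{defi}

Let $p$ be $a$-invariant, let $X\in\Kw$ and let $c\in\Omega_a(X)$. Choose an embedding $e:X\to M$ with $e(c)=a$, and let $p_c|X$ be the pullback of $p$ along $e$. This is a type over $X$. It does not depend on $e$, because on any finite set two such embeddings differ by an automorphism fixing $a$. Consequently
\begin{equation}\label{natural}
 f(p_c|X)\subseteq p_{f(c)}|Y\qquad\text{for every embedding }f:X\to Y\text{ in }\Kw.
\end{equation}
The types $p_c|M$ are the \emph{conjugates} of $p$.

Given $c_1,\dots,c_n\in\Omega_a(X)$, we say that $(b_1,\dots,b_n)$ \emph{realizes $(c_1,\dots,c_n)$ over $X$} if
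\[
 b_i\models p_{c_i}|\gen{Xb_1\dots b_{i-1}}\qquad(1\leq i\leq n).
\]
By induction, such a tuple exists in a $\Kw$-extension of $X$, and its type over $X$ is unique. By \eqref{natural}, every subtuple realizes the corresponding subsequence, and we may shrink $X$ to any substructure containing the $c_i$.

\begin{defi}
For $c,d\in\Omega_a$, the types $p_c$ and $p_d$ \emph{commute} if, whenever $(b,b')$ realizes $(c,d)$ over $M$, the pair $(b',b)$ realizes $(d,c)$ over $M$. The $a$-invariant type $p$ is \emph{sortable} if there is an $\Aut(M)$-invariant partial order on $\Omega_a$ such that $p_c$ and $p_d$ commute for all distinct incomparable $c,d$.
\end{defi}

A type that commutes with its conjugates is sortable, by the trivial partial order. If $M$ is ordered, then every invariant type is sortable, by the lexicographic order.

\begin{lem}\label{swap}
Suppose that $(b_1,\dots,b_n)$ realizes $(c_1,\dots,c_n)$ over $M$ and that $p_{c_i}$ commutes with $p_{c_{i+1}}$. Then exchanging the entries $i$ and $i+1$ in both sequences again gives a realization.
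\end{lem}

\begin{proof}
Put $Y=\gen{Mb_1\dots b_{i-1}}$ and choose an embedding $e:Y\to M$ fixing $c_i$ and $c_{i+1}$. A realization of $(c_i,c_{i+1})$ over $M$ is also one over $e(Y)$, and its reverse realizes $(c_{i+1},c_i)$ over $e(Y)$. Pull back along $e$. By uniqueness of the type of a realization, $(b_{i+1},b_i)$ realizes $(c_{i+1},c_i)$ over $Y$. The conditions on the other entries are unchanged.
\end{proof}

We now compare sortability with independence. A \emph{stationary independence relation} (SIR) is an $\Aut(M)$-invariant relation $A\ind_CB$ on finitely generated substructures with the following properties.
\begin{itemize}
\item Existence: each type over $C$ has a realization $A$ with $A\ind_CB$.
\item Stationarity: the type of this realization over $\gen{BC}$ is unique.
\item Monotonicity and Transitivity: $A\ind_C\gen{BD}$ holds if and only if both $A\ind_CB$ and $A\ind_{\gen{BC}}D$ hold.
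\item Symmetry: $A\ind_CB$ implies $B\ind_CA$.
\end{itemize}
For a \emph{stationary weak independence relation} (SWIR), Symmetry is dropped and the other properties are required on both sides. The relation is \emph{local} if it is only given for nonempty $C$. By invariance, it can be evaluated in any member of $\Kw$.

\begin{lem}\label{SIR}
If $M$ has a local SWIR, then it has the invariant extension property. If $M$ has a local SIR, then the extensions can be chosen to commute with their conjugates.
\end{lem}

\begin{proof}
Let $r$ be a $1$-type over $a$. For each finitely generated $C\supseteq a$, take the type over $C$ of a realization $b$ of $r$ with $b\ind_aC$. By Monotonicity and Stationarity these types are compatible. Their union is an $a$-invariant type $p$ over $M$.

Now assume Symmetry, and let $(b,b')$ realize $(c,d)$ over $M$. For finitely generated $C\subseteq M$ containing $c$ and $d$, we have $b\ind_cC$ and $b'\ind_d\gen{Cb}$. Monotonicity gives $b'\ind_dC$ and $b'\ind_Cb$. Symmetry and Transitivity then give $b\ind_c\gen{Cb'}$. So $(b',b)$ realizes $(d,c)$.
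\end{proof}

\section{A Kat\v{e}tov Construction for Single Types}

The classical construction adds realizations of all types at once. We add only the conjugates of one type in each step.

\begin{defi}
Let $r$ be a $1$-type over $a$. An \emph{equivariant realization} of $r$ is a family $(b_c)_{c\in\Omega_a}$ in a $\Kw$-extension of $M$ such that $b_a\models r$ and, for each $g\in\Aut(M)$, the map extending $g$ by $b_c\mapsto b_{gc}$ is well defined and preserves types. It is \emph{injective} if the $b_c$ are pairwise distinct and lie outside $M$.
\end{defi}

\begin{lem}\label{product}
If $r$ extends to a sortable $a$-invariant type $p$, then $r$ has an equivariant realization. If moreover $M$ is relational with strong amalgamation and $r$ is not realized in $a$, then $r$ has an injective one.
\end{lem}

\begin{proof}
Fix a partial order on $\Omega_a$ witnessing sortability. Given a finite $F\subseteq\Omega_a$, list it along a linear extension of this order, and let $q_F(x_c:c\in F)$ be the type over $M$ of a realization of the list. Any two linear extensions of a finite partial order are connected by exchanges of adjacent incomparable elements. Hence, by Lemma~\ref{swap}, the type $q_F$ does not depend on the list.

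A linear extension restricts to a linear extension on each subset, so $q_F\subseteq q_{F'}$ for $F\subseteq F'$. The union of the $q_F$ is therefore realized by a family $(b_c)$ in a directed union of $\Kw$-structures. By \eqref{natural} and the invariance of the order, each $g\in\Aut(M)$ carries $q_F$ to $q_{gF}$ when $x_c$ is renamed $x_{gc}$. Thus the family is equivariant.

Under the additional assumptions, no point outside $a$ is fixed by the stabilizer of $a$. So $p$ contains $x\neq y$ for all $y\in M$. Then no $p_c|Y$ is realized in $Y$, and the family is injective.
\end{proof}

\begin{lem}\label{functor}
An equivariant realization of $r$ gives a functor $E_r:\Kw\to\Kw$ with the following properties.
\begin{itemize}
\item[i)] The structure $E_r(X)$ is generated over $X$ by points $b^X_c$, for $c\in\Omega_a(X)$, with $\tp(b^X_c,c)=\tp(b_a,a)$. If the realization is injective, these points are distinct and outside $X$.
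\item[ii)] For $f:X\to Y$, the embedding $E_r(f)$ extends $f$ and sends $b^X_c$ to $b^Y_{f(c)}$.
\item[iii)] A continuous action on $X$ by automorphisms induces a continuous action on $E_r(X)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose an embedding $e:X\to M$. Let $E_r(X)$ be generated by $e(X)$ and the points $b^X_c:=b_{e(c)}$, and identify $X$ with $e(X)$. On any finite subset of $X$, two choices of $e$ differ by an automorphism of $M$. By equivariance, the type of the generating family is thus independent of $e$.

Given $f:X\to Y$, we may in particular use for $e$ the composition of $f$ with the embedding chosen for $Y$. So the prescription in ii) preserves types and defines a unique embedding. Functoriality is checked on generators. For iii), the point $b^X_c$ is fixed by the open stabilizer of $c$, and each element of $E_r(X)$ is a term in finitely many generators.
\end{proof}

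\begin{prop}\label{criterion}
A Fra\"iss\'e structure $M$ has a Kat\v{e}tov functor if and only if every $1$-type over a nonempty finite tuple has an equivariant realization. In that case every $X\in\Kw$ has an extensive copy in $M$.
\end{prop}

\begin{proof}
Suppose that equivariant realizations exist. List all pairs $(a_i,r_i)$ of a nonempty finite tuple and a $1$-type over it, each infinitely often. For nonempty $X\in\Kw$ put
\[
 X_0=X,\qquad X_{i+1}=E_{r_i}(X_i),\qquad E(X)=\bigcup_{i}X_i.
\]
Then $E$ is a functor, and the inclusions $X\subseteq E(X)$ are natural. A nonempty finite tuple of $X_i$, together with a $1$-type over it, is a copy of $(a_j,r_j)$ for some $j\geq i$. The type is then realized in $X_{j+1}$. So $E$ restricts to a Kat\v{e}tov functor, and $E(X)\cong M$ by Fact~\ref{bf}.

The homomorphism $g\mapsto E(g)$ from $\Aut(X)$ to $\Aut(E(X))$ is continuous by Lemma~\ref{functor}.iii). On its image, restriction to $X$ is a continuous inverse. Thus $X$ has an extensive copy. For empty $X$ there is nothing to prove.

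Conversely, let $K$ be a Kat\v{e}tov functor. Let $N\in\Kw$ be the direct limit of the $K(A)$, where $A$ ranges over the nonempty finitely generated substructures of $M$. The maps $\eta_A$ identify $M$ with a substructure of $N$. For $g\in\Aut(M)$, the isomorphisms $K(g|_A):K(A)\to K(gA)$ induce an automorphism $\hat g$ of $N$ extending $g$, and $g\mapsto\hat g$ is a homomorphism. Given $r$ over $a$, choose a realization $b$ in the image of $K(\gen a)$. If $g$ fixes $a$, then $\hat g$ fixes $b$. Hence $b_{ga}:=\hat g(b)$ is well defined, and it is an equivariant realization.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Consider the following conditions on a Fra\"iss\'e structure $M$.
\begin{itemize}
\item[i)] Every $1$-type over a nonempty finite tuple $a$ has a sortable $a$-invariant extension.
\item[ii)] $M$ has a Kat\v{e}tov functor.
\item[iii)] $M$ has the invariant extension property.
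\end{itemize}
Then i) implies ii), and ii) implies iii). If $M$ is ordered, all three are equivalent. Under i) or ii), every $X\in\Kw$ has an extensive copy, so $\Aut(X)$ embeds into $\Aut(M)$ as a topological group.
\end{thm}

\begin{proof}
Lemma~\ref{product} and Proposition~\ref{criterion} give the first implication and the last sentence. If $(b_c)$ is an equivariant realization of $r$, then $\tp(b_a/M)$ is an $a$-invariant extension of $r$. So ii) implies iii). In an ordered structure all invariant types are sortable, so iii) implies i).
\end{proof}

By Lemma~\ref{SIR}, condition i) holds if $M$ has a local SIR, and also if $M$ is ordered and has a local SWIR. Without an order, iii) does not even imply universality, since there are structures with a SWIR and a non-universal automorphism group \cite{KS,KSW}.

\section{Ordered Structures}

A topological group is \emph{extremely amenable} if each of its continuous actions on a nonempty compact Hausdorff space has a fixed point. We call $M$ a \emph{Ramsey structure} if $\Aut(M)$ is extremely amenable. For locally finite $M$, this is equivalent to its finite substructures being rigid and forming a Ramsey class \cite{KPT}. Kaplan and Simon \cite{KaS} observed that Ramsey structures carry a weak form of independence. For our purposes the fixed point property can be used directly.

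\begin{cor}\label{ramsey}
Every $\omega$-categorical Ramsey structure has a Kat\v{e}tov functor.
\end{cor}

\begin{proof}
Being homogeneous and $\omega$-categorical, $M$ has quantifier elimination. Let $r(x,a)$ be a $1$-type. Consider the Stone space of complete types over $M$ in variables $(x_c)_{c\in\Omega_a}$ that contain $r(x_c,c)$ for every $c$. It is compact, and it is nonempty because each $r(x,c)$ is realized in $M$. Let $\Aut(M)$ act on parameters and variables simultaneously. Each formula has an open stabilizer, so the action is continuous and has a fixed point. Realize this fixed point in a countable elementary extension of $M$. The extension is isomorphic to $M$, so we have an equivariant realization of $r$, and Proposition~\ref{criterion} applies.
\end{proof}

This includes structures without strong amalgamation, such as the naturally ordered atomless Boolean algebra \cite{KPT}. It also includes structures without a local SWIR. The next example should be compared with the treatment of trees in \cite{KaS}.

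\begin{exa}\label{tree}
Let $T$ be the Fra\"iss\'e limit of the leaf sets of finite rooted binary plane trees. It carries the left-to-right order and the relation $xy|z$, which says that some common ancestor of $x$ and $y$ is not an ancestor of $z$. For $x<y<z$, exactly one of $xy|z$ and $yz|x$ holds. The structure $T$ is Ramsey; see \cite{Bod}. Let $M$ consist of $T$ followed by a copy of $(\Q,<)$ marked by a predicate. Then $\Aut(M)=\Aut(T)\times\Aut(\Q,<)$ is extremely amenable, so $M$ satisfies the conditions of Theorem~\ref{main}.

We claim that a leaf $x$ whose type over $T$ is $\Aut(T)$-invariant satisfies $yz|x$ for all distinct $y,z\in T$. By invariance $x$ lies on one side of $T$, say the left. If the claim fails, then $xy|z$ holds for all $y<z$ in $T$. Choose $y<z<w$ with $zw|y$. From $xz|w$ and $x<y<z$ we get $yz|w$, a contradiction.

Suppose that $M$ has a local SWIR. Fix $c$ in the copy of $\Q$, and choose leaves with $x\ind_cy$ and $xy\ind_cz$. Monotonicity and Transitivity give $x\ind_cyz$. As in Lemma~\ref{SIR}, independence on either side defines invariant types. So $x,y,z$ are distinct, and the claim gives both $xy|z$ and $yz|x$. This is impossible.
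\end{exa}

If only universality is wanted, the classical construction of Ehrenfeucht and Mostowski \cite{EM} removes the need for invariant types.

\begin{prop}\label{EM}
If $M$ is ordered and $\omega$-categorical, then $\Aut(X)$ embeds into $\Aut(M)$ as a topological group for every $X\in\Kw$.
\end{prop}

\begin{proof}
We may assume $\emptyset\neq X\subseteq M$. By homogeneity, $\Aut(X)$ preserves the induced order. The lexicographic product $X\times\Q$ is isomorphic to $(\Q,<)$, so $\Aut(X)$ embeds into $\Aut(\Q,<)$.

Skolemize the theory of $M$ in a countable language, and take the Skolem hull $H$ of a nonconstant indiscernible sequence indexed by $\Q$. Every automorphism of $(\Q,<)$ extends uniquely to $H$. Each element of $H$ is a term in finitely many indiscernibles, so this gives a topological embedding $\Aut(\Q,<)\to\Aut(H)$. As $H$ is countable, its reduct to the original language is isomorphic to $M$.
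\end{proof}

The proposition can be extended neither to extensive copies nor to all ordered structures.

\begin{exa}
Consider finite linearly ordered sets with a subset $P$, an equivalence relation $\sim$ on $P$, and a ternary relation assigning to each $c\notin P$ a linear order on $P/{\sim}$. They form a Fra\"iss\'e class: in an amalgam, keep the new classes distinct and amalgamate or extend each linear order separately. The limit $M$ is ordered and $\omega$-categorical.

Let $X$ be $(\Q,<)$ with $P=X$ and with infinitely many classes, all dense. By back-and-forth, $\Aut(X)$ induces all permutations of $X/{\sim}$. Suppose that all automorphisms of some copy $X\subseteq M$ extend to $M$. Then the points outside $P$ induce a nonempty countable set of linear orders on $X/{\sim}$ that is invariant under all permutations. But the orbit of a linear order on an infinite set is uncountable, as one sees by transposing any selection from infinitely many disjoint pairs. So there is no such copy.
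\end{exa}

\begin{exa}
We combine the class of \cite{Gre} with the mixed sums of \cite{KS}. Consider finite linearly ordered sets partitioned into $P$ and $C$, with a bipartite graph between the parts and a colouring of the pairs from $C$ by natural numbers without monochromatic triangles. They amalgamate by giving fresh colours to new pairs. The limit $M$ is ordered, and its substructure $P$ has automorphism group $H=\Aut(\Q,<)$. We show that every action of $H$ on $M$ by automorphisms is trivial.

By Truss \cite{Tru}, every subgroup of countable index in $H$ contains the pointwise stabilizer $H_F$ of a finite $F\subseteq\Q$. Given $c\in C$, choose $F$ minimal such that $H_F$ fixes $c$. Suppose $F\neq\emptyset$, and put $t=\max F$ and $F'=F\setminus\{t\}$. For $s$ above $F'$, define $c_s=hc$, where $h\in H_{F'}$ sends $t$ to $s$. The group $H_{F'}$ is transitive on increasing pairs above $F'$. So either the $c_s$ are all equal, contradicting minimality, or they form an infinite monochromatic set, which is forbidden. Thus $H$ fixes $C$ pointwise. It also fixes $P$ pointwise, since distinct points of $P$ have distinct neighbourhoods in $C$.
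\end{exa}

\section{Unique Extensions}

Let $M_1$ and $M_2$ be Fra\"iss\'e structures with strong amalgamation in disjoint relational languages $L_1$ and $L_2$. Their \emph{free superposition} is the limit of the finite structures whose $L_i$-reducts embed into $M_i$ for $i=1,2$. An \emph{edge} is a set of at least two points that is the set of entries of a tuple in some $L_2$-relation. Free amalgamation for $M_2$ means that disjoint amalgams can be formed without new edges. If $M_2$ is transitive and has no edges, then it is an indiscernible set.

\begin{thm}\label{unique}
Suppose that $M_1$ satisfies condition i) of Theorem~\ref{main}, and that $M_2$ is transitive, has free amalgamation and contains an edge. Let $M$ be their free superposition, let $X\in\Kw$ be infinite, and let $G\leq\Aut(X)$ be closed. Then there is a copy $X\subseteq M$ whose setwise stabilizer in $\Aut(M)$ is mapped isomorphically onto $G$ by restriction.
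\end{thm}

As in Henson's argument \cite{Hen}, the stages of the construction will be recognized by counting edges.

\begin{proof}
Let $k+1$ be the least size of an edge. By transitivity, every bijection between $k$-element sets is an $L_2$-isomorphism. So for any $k$-element set $S$ and a new point $x$, we can make $S\cup\{x\}$ an edge, and it contains no other edge. All types in this proof are types of a point outside the parameter set.

\emph{Adding an orbit.} Suppose that $G$ acts continuously on $Y\in\Kw$. Let $s$ be a $1$-type over a nonempty finite tuple $c$ in $Y$, and let $r$ be its $L_1$-part. By Lemma~\ref{product}, the type $r$ has an injective equivariant realization. Put
\[
 Y[s]=Y\cup\{b_{gc}:g\in G\},
\]
with the $L_1$-structure induced from $E_r(Y|_{L_1})$. For the $L_2$-structure, give $b_{gc}$ the $L_2$-part of $g(s)$ over $gc$ and add no other edges. By free amalgamation $Y[s]\in\Kw$. The action of $G$ extends continuously to $Y[s]$, the new points form one orbit, and $b_c\models s$.

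Each new edge contains exactly one new point. The \emph{trace} $\tr(b)\subseteq Y$ of a new point $b$ is the finite set of other points that share an edge of $Y[s]$ with $b$.

\emph{The construction.} First apply this operation $\omega$ times to $X$, using a type without edges over a single point. We obtain $Y_0=X\sqcup Z$, where $Z$ is infinite and no edge of $Y_0$ meets $Z$. All points of $Y_0$ are given the empty trace.

We now build $Y_{n+1}=Y_n[s_n]$ and call $O_n=Y_{n+1}\setminus Y_n$ the $n$-th \emph{level}. At every stage we have:
\begin{equation}\label{newest}
 \begin{gathered}
 \text{an edge not contained in $X$ has a unique point $y\notin Y_0$ of highest level,}\\
 \text{and it is contained in $\{y\}\cup\tr(y)$.}
 \end{gathered}
\end{equation}
A \emph{task} is a type $s(x)$ over a nonempty finite set $A$. By bookkeeping, each task over $\bigcup_nY_n$ is treated at infinitely many stages. If $s$ is treated at stage $n$, where $A\subseteq Y_n$, we extend its $L_2$-part in three steps.
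\begin{enumerate}
\item Let $A'$ be the closure of $A$ under traces. It is finite, since traces are finite and consist of earlier points. Extend the type to $A'$ without new edges through $x$.

\item Put $A_0=A'\cap X$. If some edge through $x$ lies in $A_0\cup\{x\}$, let $S=\emptyset$. Otherwise choose a $k$-element set $S\subseteq X\setminus A'$ and add the edge $S\cup\{x\}$.

This is consistent. First amalgamate $S\cup\{x\}$ and $S\cup A_0$ freely over $S$. Then amalgamate the result freely with $A'\cup\{x\}$ over $A_0\cup\{x\}$. We recover the given structure on $A'\cup S$, since by \eqref{newest} each of its edges lies in $A'$ or in $A_0\cup S$.

\item Choose disjoint $k$-element sets $T_1,\dots,T_m\subseteq Z\setminus A'$ and add the edges $T_j\cup\{x\}$. By \eqref{newest}, no edge of $A'\cup S\cup\bigcup_jT_j$ meets $\bigcup_jT_j$. So this is a free amalgam over $\{x\}$.
\end{enumerate}
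Extend the $L_1$-part of $s$ to the enlarged parameter set by strong amalgamation. This defines $s_n$, except for the choice of $m$. For $y\notin Y_0$, let $\tau(y)$ be the number of edges through $y$ inside $Z\cup\{y\}$. It is finite and constant on each level. We choose $m$ larger than the values of $\tau$ on all earlier levels.

By Fact~\ref{bf}, we may identify $\bigcup_nY_n$ with $M$. The group $G$ acts continuously on $M$, and we write $\hat g$ for the extension of $g\in G$.

\emph{The stabilizer.} Let $h\in\Aut(M)$ satisfy $h(X)=X$. By step 2, the set $Z$ consists of exactly those $y\notin X$ that belong to no edge inside $X\cup\{y\}$. Hence $h(Z)=Z$, and $h$ preserves $\tau$. It therefore preserves each level, and so $h(\tr(y))=\tr(h(y))$ for all $y$.

Let $F\subseteq M$ be finite and nonempty. We show that $h$ agrees on $F$ with some $\hat g$. For each $d\in F$ there are points $u_d,u'_d\notin Y_0$ with
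\[
 \tr(u_d)\cup\tr(u'_d)\subseteq\{d\}\cup Y_0
 \qquad\text{and}\qquad
 \tr(u_d)\cap\tr(u'_d)=\{d\}.
\]
Indeed, take for $u_d$ the point added for a task whose only edge through $x$ consists of $x$, $d$ and $k-1$ further points of $Z$. For $u'_d$ do the same, but choose the $k-1$ points outside $\tr(u_d)$ and include $\tr(u_d)$ among the parameters. Steps 2 and 3 then avoid $\tr(u_d)$. Since tasks recur, we may take all these points in different levels and outside $F$. Let $U$ be the set of them.

Choose disjoint $(k-1)$-element sets $Z_u\subseteq Z$, for $u\in U$, avoiding the traces of all points of $U$. By \eqref{newest}, the set $U\cup\bigcup_uZ_u$ contains no edge. By free amalgamation over $\{x\}$, there is a task over this set whose edges are the sets $\{x,u\}\cup Z_u$. The point $w$ added for it satisfies $\tr(w)\setminus Y_0=U$.

The level of $w$ is a single $G$-orbit, so $h(w)=\hat g(w)$ for some $g\in G$. Now $\hat g^{-1}h$ fixes $w$ and respects levels and traces. It preserves $U$, and hence fixes $U$ pointwise. Thus it fixes the unique point $d$ of $\tr(u_d)\cap\tr(u'_d)$, for each $d\in F$.

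We conclude that $\hat g_i\to h$ for some sequence $g_i\in G$. As $G$ is closed, $g:=h|_X=\lim g_i$ lies in $G$. Continuity gives $h=\hat g$.
\end{proof}

The order $(\Q,<)$ has the invariant extension property: place the new point at the lower end of its interval. So the theorem applies to generic order expansions, which proves the conjecture of \cite{KSW} described in the introduction.

\section{The Twisted Partial Order}

We identify an oriented graph on $Y$ with the antisymmetric function $t:Y^2\to\Z/3\Z$ for which $t(x,y)=1$ if and only if $x\to y$. Take the Fra\"iss\'e limit of the finite partial orders with a colouring $\chi$ by $\{0,1,2\}$. Let $u(x,y)$ be $1$ if $x<y$, be $-1$ if $y<x$, and be $0$ otherwise. Then
\[
 t(x,y)=u(x,y)+\chi(y)-\chi(x)\pmod 3
\]
defines the homogeneous oriented graph $P(3)$ of Cherlin's classification \cite{Che}; see also \cite[Section 5.3]{LNS}. In this section $M=P(3)$.

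For $v:Y^2\to\Z$, put $\partial v(x,y,z)=v(x,y)+v(y,z)+v(z,x)$. A \emph{lift} of an oriented graph $(Y,t)$ is an antisymmetric $v:Y^2\to\Z$ with $v\equiv t\pmod 3$ and $|\partial v|\leq1$.

\begin{lem}\label{lift}
A nonempty countable oriented graph $Y$ lies in $\Kw$ if and only if it has a lift. If $v$ is a lift, then the lifts are exactly the functions $v(x,y)+\lambda(x)-\lambda(y)$ with $\lambda:Y\to3\Z$.
\end{lem}

\begin{proof}
An antisymmetric $u:Y^2\to\{-1,0,1\}$ satisfies $|\partial u|\leq1$ if and only if the relation $u(x,y)=1$ is transitive. So $u(x,y)+\chi(y)-\chi(x)$ is a lift of $M$, and it restricts to a lift of each substructure.

Conversely, let $v$ be a lift of $Y$ and fix $o\in Y$. The function $u(x,y):=\partial v(o,x,y)$ is antisymmetric, takes values in $\{-1,0,1\}$ and satisfies $\partial u=\partial v$. Hence it defines a partial order. Since $v(x,y)=u(x,y)+v(o,y)-v(o,x)$, colouring $x$ by $v(o,x)$ modulo $3$ shows that $Y$ embeds into $M$.

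The functions in the statement are clearly lifts. If $v'$ is any lift, then $\partial v'$ and $\partial v$ are congruent modulo $3$ and bounded by $1$, so they are equal. Thus $v'$ has the stated form with $\lambda(x)=v'(x,o)-v(x,o)$.
\end{proof}

\begin{thm}\label{P3}
The oriented graph $P(3)$ has a Kat\v{e}tov functor. Hence each of its substructures has an extensive copy, and its automorphism group is universal.
\end{thm}

\begin{proof}
We verify the condition of Proposition~\ref{criterion}. Let $r(x,a)$ be a $1$-type over $a=(a_1,\dots,a_n)$. If $r$ contains $x=a_i$, take $b_c=c_i$. Assume from now on that it does not. Fix a lift $v$ of $M$ and an integer $\ell$ representing the value of $t(x,a_1)$ prescribed by $r$. We extend $v$ antisymmetrically to distinct new points $b_c$, for $c\in\Omega_a$, keeping $|\partial v|\leq 1$.

\emph{One new point.} Let $c=(c_1,\dots,c_n)\in\Omega_a$. By Lemma~\ref{lift}, the extension of $c$ described by $r(x,c)$ has exactly one lift that agrees with $v$ on $c$ and has value $\ell$ at $(x,c_1)$. Let $f_c(c_i)$ be its value at $(x,c_i)$. For $y\in M$ outside $c$, put
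\[
 f_c(y)=1+\min_i\bigl(f_c(c_i)+v(c_i,y)\bigr).
\]
We claim that $f_c(z)\leq f_c(y)+v(y,z)+1$ for all $y,z\in M$. For $y$ in $c$ this is immediate. Otherwise choose $i$ attaining the minimum for $y$. Then
\[
 f_c(z)\leq f_c(c_i)+v(c_i,z)+1\leq f_c(c_i)+v(c_i,y)+v(y,z)+2=f_c(y)+v(y,z)+1.
\]
Exchanging $y$ and $z$, we obtain
\begin{equation}\label{one}
 |f_c(y)+v(y,z)-f_c(z)|\leq1.
\end{equation}
Set $v(b_c,y)=f_c(y)$. By \eqref{one}, triangles with one new point satisfy $|\partial v|\leq1$.

\emph{Two new points.} For distinct $c,d\in\Omega_a$, put
\[
 \delta(c,d)=\max(f_c-f_d)-\min(f_c-f_d),\qquad
 \mu(c,d)=\tfrac12\bigl(\max(f_c-f_d)+\min(f_c-f_d)\bigr).
\]
By \eqref{one}, these extrema exist and $\delta(c,d)\in\{0,1,2\}$. If $\delta(c,d)$ is even, let $v(b_c,b_d)=\mu(c,d)$. If $\delta(c,d)=1$, let $v(b_c,b_d)$ be the half-integer $\mu(c,d)$ rounded towards the integer $v(c_1,d_1)$. This rule is antisymmetric. In both cases $v(b_c,b_d)$ is within $1$ of every value of $f_c-f_d$, which is the required bound for triangles with two new points.

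\emph{Three new points.} Let $c,d,e\in\Omega_a$ be distinct. By antisymmetry it suffices to prove $\partial v(b_c,b_d,b_e)\leq1$. Write $\mu_i,\delta_i$, for $i=1,2,3$, for the values at $(c,d)$, $(d,e)$ and $(e,c)$. The functions $f_c-f_d$, $f_d-f_e$ and $f_e-f_c$ sum to zero. Evaluating them at a point where the first is maximal gives
\[
 \bigl(\mu_1+\tfrac{\delta_1}2\bigr)+\bigl(\mu_2-\tfrac{\delta_2}2\bigr)+\bigl(\mu_3-\tfrac{\delta_3}2\bigr)\leq0.
\]
Let $j$ be the number of $\delta_i$ equal to $1$. Adding the three cyclic versions of this inequality, we find
\[
 \mu_1+\mu_2+\mu_3\leq\frac{\delta_1+\delta_2+\delta_3}{6}\leq1-\frac j6.
\]
Rounding adds at most $j/2$. So if $j\leq2$, the integer $\partial v(b_c,b_d,b_e)$ is at most $5/3$, and hence at most $1$. If $j=3$ and some value is rounded down, it is at most $\frac12+\frac12=1$. If $j=3$ and all values are rounded up, then the rounding rule gives
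\[
 \partial v(b_c,b_d,b_e)\leq v(c_1,d_1)+v(d_1,e_1)+v(e_1,c_1)\leq1.
\]
By Lemma~\ref{lift}, reducing $v$ modulo $3$ makes $N=M\cup\{b_c:c\in\Omega_a\}$ a member of $\Kw$, and $b_a\models r$.

\emph{Equivariance.} Let $g\in\Aut(M)$. By Lemma~\ref{lift} there is $\lambda:M\to3\Z$ with
\begin{equation}\label{gauge}
 v(gy,gz)=v(y,z)+\lambda(y)-\lambda(z)
\end{equation}
for all $y,z\in M$. It follows that $f_{gc}(gy)=f_c(y)+\lambda(c_1)-\lambda(y)$. For $y$ in $c$ this comes from the uniqueness of the chosen lift, and for other $y$ from the defining formula. Replacing $(c,d)$ by $(gc,gd)$ therefore preserves $\delta(c,d)$, and adds $\lambda(c_1)-\lambda(d_1)$ to both $\mu(c,d)$ and $v(c_1,d_1)$. So if we set $g(b_c)=b_{gc}$ and $\lambda(b_c)=\lambda(c_1)$, then \eqref{gauge} holds on all of $N$. Reducing modulo $3$ shows that this extension of $g$ is an automorphism of $N$.
\end{proof}

\end{document}
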